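\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Sig}{\mathbf{\Sigma}^1_1}
\newcommand{\Pit}{\mathbf{\Pi}^1_2}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Ultrabornological $(PLB)$-spaces]{The characterization problem for ultrabornological $(PLB)$-spaces}
\author{Claude}
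\date{Autonomous unpublished manuscript}

\begin{abstract}
For reduced projective limits of Silva spaces, four properties are known to coincide: the vanishing of $\Proj^1$, being ultrabornological, being barrelled, and Vogt's inequality $(P_2^*)$. We determine what is left of this theorem for $(PLB)$-spaces without compactness assumptions. It remains true for Banach function spaces with the Fatou property and for weighted sup-norms. In particular, a weighted $(PLB)$-space of continuous functions is ultrabornological if and only if its weights satisfy $(wQ)$, which closes the gap in a theorem of Agethen, Bierstedt and Bonet. For Hilbert spaces, in contrast, the four properties are pairwise different, and no other condition of the same kind can replace $(P_2^*)$: within explicit compact families of weights, being ultrabornological and being barrelled are $\Pit$-complete, and the vanishing of $\Proj^1$ is $\Sig$-complete.
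\end{abstract}

\maketitle

\section{Introduction}

A $(PLB)$-space is a locally convex space of the form $X=\varprojlim_N\varinjlim_n X_{N,n}$ with Banach spaces $X_{N,n}$. Distributions, real analytic functions and multipliers all form spaces of this type \cite{Dom}. The closed graph and open mapping theorems become available once $X$ is known to be ultrabornological, and one would like to read this off from the norms of the $X_{N,n}$. The question goes back to Grothendieck, who answered it for the space $\mathcal{O}_M$ \cite{Gro}. Debrouwere and Neyt \cite{DN,DN2} answered it for weighted spaces of ultradifferentiable functions, among them the multiplier spaces of Gelfand-Shilov spaces.

The general theory, due to Palamodov, Retakh, Vogt and Wengenroth, is presented in \cite{Wen}. For reduced spectra it gives the implications
\begin{equation}\label{chain}
\Proj^1=0\ \Longrightarrow\ X\text{ ultrabornological}\ \Longrightarrow\ X\text{ barrelled}\ \Longrightarrow\ (P_2^*),
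\end{equation}
where $(P_2^*)$ is an inequality between three dual norms, introduced by Vogt \cite{V89}. If the inclusions $X_{N,n}\to X_{N,n+1}$ are compact, all four properties are equivalent \cite{Wen96}, and most applications rest on this fact. Without compactness much less is known. Examples in which parts of the theory break down were given by Dierolf, Frerick, Mangino and Wengenroth \cite{DFMW}. Even for weighted spaces of continuous functions with $O$-growth conditions, Agethen, Bierstedt and Bonet \cite{ABB} obtained only a sufficient condition $(Q)$ and a weaker necessary condition $(wQ)$; see also \cite{BW}. The argument in \cite{DN} passes through these spaces, and it succeeds because $(Q)$ and $(wQ)$ agree for the weights that occur there.

Our first goal is to show that an order structure can take the place of compactness. We prove that the four properties are equivalent when the $X_{N,n}$ are Banach lattices and order ideals in one vector lattice, subject to a closedness condition that holds for reflexive lattices, for function spaces with the Fatou property and for weighted sup-norms. In particular, $(wQ)$ characterizes the ultrabornological weighted $(PLB)$-spaces of continuous functions. The proof is short. It uses the self-improvement of $(wQ)$ found by Vogt \cite{V92} and by Bierstedt and Bonet \cite{BB}, which was applied to functions vanishing at infinity in \cite{ABB,BW}. What we add is that the Riesz decomposition property allows us to pass to a reduced spectrum without changing the topology.

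Our second and principal goal is to show that the general problem has no solution of the expected form, even if all $X_{N,n}$ are separable Hilbert spaces. In this class none of the implications in \eqref{chain} can be reversed; we know of no earlier examples with reflexive steps. Moreover, the fault does not lie with the particular condition $(P_2^*)$. We fix a closed subspace of $\ell^2$ and let only the weights vary. Conditions such as $(Q)$, $(wQ)$ and their variants then describe Borel sets of weights. We prove that the set of weights giving an ultrabornological, or a barrelled, space is neither Borel nor analytic nor coanalytic. On a suitable compact family it is complete for the class $\Pit$. Likewise, the vanishing of $\Proj^1$ is $\Sig$-complete, so that the quantifier over sequences in the Palamodov-Retakh theorem cannot be eliminated.

These negative results all come from one construction. Starting from a dense subspace $L$ of a Hilbert space, given as a lower limit of operator ranges, we build an exact sequence $0\to Y\to X\to L\to0$. Here $X$ and $Y$ are reduced $(PLB)$-spaces, $X$ satisfies $(P_2^*)$ and $Y$ is ultrabornological, whatever $L$ may be. The behaviour of the normed space $L$, which is easy to prescribe, is then inherited by $X$.

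Sections \ref{s:grids} and \ref{s:lattice} contain preliminaries, including an exact criterion for barrelledness. The main results are formulated in Section \ref{s:main}. The construction is carried out in Section \ref{s:constr}, and the proofs are completed in Section \ref{s:proofs}.

\section{Grids of Banach spaces}\label{s:grids}

We write $\N=\{0,1,2,\dots\}$ and use real scalars. The complex case follows by complexification. A \emph{grid} is a double sequence $\X=(X_{N,n})_{N,n\in\N}$ of Banach spaces, its \emph{steps}, with contractive inclusions
\[
X_{N+1,n}\subseteq X_{N,n}\subseteq X_{N,n+1},
\]
such that the $(LB)$-spaces $X_N=\varinjlim_nX_{N,n}$ are Hausdorff. Its \emph{limit} is $X=\varprojlim_NX_N$. The norm of $X_{N,n}$ is denoted by $\|\cdot\|_{N,n}$. We put
\[
B_{N,n}=\{x\in X\cap X_{N,n}\mid\|x\|_{N,n}\le1\},\qquad
\|y\|^*_{N,n}=\sup_{x\in B_{N,n}}|y(x)|\in[0,\infty],\quad y\in X'.
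\]
We call $\X$ \emph{reduced} if, for each $N$, the space $X\cap X_{N,n}$ is dense in $X_{N,n}$ for all large $n$. This implies the usual requirement that $X$ be dense in every $X_N$. Finally, $\Proj^1\X=0$ means that for each $(x_N)\in\prod_NX_N$ there is $(z_N)\in\prod_NX_N$ with $x_N=z_N-z_{N+1}$ for all $N$.

\begin{definition}
The grid $\X$ satisfies $(P_2^*)$ if
\begin{gather*}
\forall N~\exists M\ge N~\exists n~\forall K\ge M~\forall m~\exists k~\exists C>0~\forall y\in X'~:\\
\|y\|^*_{M,m}\le C\big(\|y\|^*_{N,n}+\|y\|^*_{K,k}\big).
\end{gather*}
\end{definition}

For reduced grids this implies Vogt's original condition, in which only $y\in X_N'$ is considered. We shall use the following known result.

\begin{theorem}[{\cite[Theorem 3.3.4]{Wen}}]\label{t:vogt}
If $\Proj^1\X=0$, then $X$ is ultrabornological.
\end{theorem}

The next lemma is a form of the sufficiency part of the Palamodov-Retakh theorem \cite[Section 3.2]{Wen}.

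\begin{lemma}\label{l:PR}
Suppose that there is $\alpha\in\N^\N$ such that
\[
\forall N~\exists M~\forall x\in X_M~\forall\varepsilon>0~\exists u\in X~\forall i\le N~:~\|x-u\|_{i,\alpha(i)}\le\varepsilon.
\]
Then $\Proj^1\X=0$.
\end{lemma}
\begin{proof}
Let $x_j\in X_j$ for $j\in\N$. We can choose $u_j\in X$ such that, for each fixed $i$, we have $\|x_j-u_j\|_{i,\alpha(i)}\le2^{-j}$ for all large $j$. Then $z_N=\sum_{j\ge N}(x_j-u_j)-\sum_{j<N}u_j$ converges in $X_N$, and $z_N-z_{N+1}=x_N$.
\end{proof}

For $\beta\in\N^\N$ consider the Fréchet space $X_\beta=\bigcap_NX_{N,\beta(N)}$. These spaces increase with $\beta$ and cover $X$. A seminorm on $X$ is called \emph{admissible} if it is continuous on every $X_\beta$; it suffices to test non-decreasing $\beta$. For a finite sequence $s$ of length $|s|$ in $\N$ we put $B_s=\bigcap_{N<|s|}B_{N,s_N}$, with $B_\emptyset=X$, and $\|y\|_s^*=\sup_{B_s}|y|$. The first $k$ terms of a sequence $\beta$ are denoted by $\beta|k$. A set $\mathcal T$ of finite sequences is a \emph{bar} if every $\beta\in\N^\N$ has an initial segment in $\mathcal T$.

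\begin{lemma}\label{l:adm}\mbox{}
\begin{itemize}
\item[$(i)$] $X$ is ultrabornological if and only if every admissible seminorm is continuous.
\item[$(ii)$] If $q$ is admissible, then the sequences $s$ for which $q$ is bounded on $B_s$ form a bar.
\item[$(iii)$] Let $\X$ be reduced and let $M\in\N$. A seminorm on $X$ that is bounded on $B_{M,m}$ for every $m$ is continuous.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ Each $X_\beta$ is ultrabornological. By Grothendieck's factorization theorem, every continuous linear map from a Banach space to $X$ acts continuously into some $X_\beta$.

$(ii)$ Otherwise there are $\beta$ and $x_k\in B_{\beta|k}$ with $q(x_k)\to\infty$. For each $N$, almost all $x_k$ lie in $B_{N,\beta(N)}$. Hence $(x_k)$ is bounded in some $X_\gamma$, a contradiction.

$(iii)$ For large $m$ the seminorm extends by continuity from $X\cap X_{M,m}$ to $X_{M,m}$. These extensions are compatible and define a continuous seminorm on $X_M$.
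\end{proof}

Vogt's proof of the last implication in \eqref{chain} can be refined to give an exact criterion.

\begin{proposition}\label{p:bar}
Consider the following condition:
\begin{itemize}
\item[$(B)$] For every bar $\mathcal T$ there is $M$ such that for every $m$ there are a finite set $F\subseteq\mathcal T$ and $C>0$ with $\|y\|^*_{M,m}\le C\max_{s\in F}\|y\|_s^*$ for all $y\in X'$.
\end{itemize}
If $X$ is barrelled, then $(B)$ holds, and $(B)$ implies $(P_2^*)$. If $\X$ is reduced and $(B)$ holds, then $X$ is barrelled.
\end{proposition}
\begin{proof}
Suppose that $(B)$ fails for the bar $\mathcal T=\{s^0,s^1,\dots\}$. For each $M$ there are then $m_M$ and $y_{M,j}\in X'$, $j\ge M$, such that $\|y_{M,j}\|^*_{M,m_M}>j$ and $\|y_{M,j}\|^*_{s^i}\le1$ for $i\le j$. Every $x\in X$ lies in a multiple of some $B_{s^i}$, so the family $(y_{M,j})$ is pointwise bounded. It is not equicontinuous, because an equicontinuous family is, for some $M$, uniformly bounded on each $B_{M,m}$. Thus $X$ is not barrelled.

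Next, suppose that $(P_2^*)$ fails at $N$. For each $n\ge N$ there are $K_n\ge n$ and $m_n$ such that
\begin{equation}\label{e:fail}
\|\cdot\|^*_{n,m_n}\le C\big(\|\cdot\|^*_{N,n}+\|\cdot\|^*_{K_n,k}\big)
\end{equation}
holds for no $k$ and $C$. We may take $(K_n)$ increasing. The sequences $s$ with $|s|>N$ and $|s|=K_{\max\{N,s_N\}}+1$ form a bar. Let $M\ge N$ and let $s$ belong to this bar. If $s_N\le M$, then $B_s\subseteq B_{N,M}$, and otherwise $B_s\subseteq B_{K_M,k}$ for some $k$. Hence $(B)$ would give \eqref{e:fail} for some $n=M\geq N$.

Finally, let $\X$ be reduced and assume $(B)$. If $A\subseteq X'$ is pointwise bounded, then $q=\sup_{y\in A}|y|$ is admissible by the Banach-Steinhaus theorem. Lemma \ref{l:adm}$(ii)$ and $(B)$ give $M$ such that $q$ is bounded on each $B_{M,m}$. So $q$ is continuous by Lemma \ref{l:adm}$(iii)$.
\end{proof}

\section{Lattice grids and weight grids}\label{s:lattice}

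A \emph{lattice grid} is a grid whose steps are Banach lattices and order ideals in one vector lattice. Then $X$ is an ideal and the sets $B_{N,n}$ are solid. We use the Riesz decomposition property in the following form: if $|x|\le|u_0|+\dots+|u_p|$, then $x=x_0+\dots+x_p$ with $|x_j|\le|u_j|\wedge|x|$. In particular, $x_j\in X$ whenever $x\in X$.

Let $X^{\red}_{N,n}$ be the closure of $X\cap X_{N,n}$ in $X_{N,n}$. These spaces form a reduced grid $\X^{\red}$, whose limit coincides with $X$ as a set.

\begin{lemma}\label{l:red}
If $\X$ is a lattice grid, then $X$ is the limit of $\X^{\red}$ also topologically.
\end{lemma}
\begin{proof}
The topology defined by $\X^{\red}$ is the finer one. Conversely, let $q$ be a continuous seminorm on $X_M^{\red}$, and choose $c_m>0$ with $q\le c_m$ on $B_{M,m}$. The finite sums $\sum_mu_m$ with $u_m\in X_{M,m}$ and $\|u_m\|_{M,m}\le2^{-m-1}/c_m$ form a neighbourhood of zero in $X_M$. If $x\in X$ is such a sum, then by Riesz decomposition the $u_m$ may be taken in $X$. Hence $q(x)\le1$.
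\end{proof}

We say that a lattice grid has \emph{closed sums} if all sets $B_{N,n}+B_{K,k}$ are closed in $X$.

Let $\Omega$ be a locally compact Hausdorff space. A \emph{weight grid} on $\Omega$ is a family $\A=(a_{N,n})$ of continuous functions $\Omega\to(0,\infty)$ with $a_{N,n+1}\le a_{N,n}\le a_{N+1,n}$. The Banach spaces $C_{a_{N,n}}(\Omega)$ of all $f\in C(\Omega)$ with $\sup|f|a_{N,n}<\infty$ form a lattice grid, whose limit is denoted by $\A C(\Omega)$. As in \cite{ABB}, $\A$ satisfies $(wQ)$ if
\[
\forall N~\exists M\ge N~\exists n~\forall K\ge M~\forall m~\exists k~\exists C>0~:~
\frac1{a_{M,m}}\le C\Big(\frac1{a_{N,n}}+\frac1{a_{K,k}}\Big).
\]

\begin{lemma}\label{l:closed}
A lattice grid has closed sums in each of the following cases:
\begin{itemize}
\item[$(i)$] Its steps are reflexive.
\item[$(ii)$] Its steps are the spaces $C_{a_{N,n}}(\Omega)$ of a weight grid.
\item[$(iii)$] Its steps are ideals in $L^0(\mu)$, with $\mu$ $\sigma$-finite, and have the Fatou property, i.e., their unit balls are closed under convergence almost everywhere.
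\end{itemize}
\end{lemma}
\begin{proof}
Let $U$ and $V$ be the unit balls of $X_{N,n}$ and $X_{K,k}$. Riesz decomposition gives $B_{N,n}+B_{K,k}=X\cap(U+V)$, so it suffices to show that $U+V$ is closed in $X_0$. In case $(i)$ this set is weakly compact. In case $(ii)$ it equals $\{f\in C(\Omega)\mid|f|\le1/a_{N,n}+1/a_{K,k}\}$, and point evaluations are continuous.

In case $(iii)$ the inclusion $X_0\to L^0(\mu)$ is continuous, since a countable inductive limit of Banach spaces carries the finest vector topology for which its steps are continuously included. Let $f_j\in U+V$ tend to $f$ almost everywhere. Write $|f_j|\wedge|f|=(u_j+v_j)|f|$ with $0\le u_j,v_j\le1$, $u_j|f|\in U$ and $v_j|f|\in V$. By Mazur's lemma, applied in $L^2$ of an equivalent finite measure, suitable convex combinations of the tails of $(u_j,v_j)$ converge almost everywhere to some $(u,v)$. Then $|f|=u|f|+v|f|\in U+V$, whence $f\in U+V$.
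\end{proof}

If $\Omega$ is countable and discrete, let $\mathscr W(\Omega)$ be the set of weight grids on $\Omega$ with $a_{N,n}\ge1$. It is a Polish space under pointwise convergence. For $\A\in\mathscr W(\Omega)$ and a closed subspace $Z\subseteq\ell^2(\Omega)$, we denote by $\X(\A,Z)$ the grid of Hilbert spaces
\[
\{x\in Z\mid\|x\|_{N,n}:=\|a_{N,n}x\|_{\ell^2}<\infty\}.
\]

\section{Statement of the main results}\label{s:main}

We begin with the positive results.

\begin{theorem}\label{t:lattice}
For a lattice grid $\X$ with closed sums the following are equivalent:
\begin{itemize}
\item[$(i)$] $\Proj^1\X^{\red}=0$.
\item[$(ii)$] $X$ is ultrabornological.
\item[$(iii)$] $X$ is barrelled.
\item[$(iv)$] $\X$ satisfies $(P_2^*)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t:ABB}
Let $\A$ be a weight grid on a locally compact Hausdorff space $\Omega$. Then $\A C(\Omega)$ is ultrabornological if and only if it is barrelled, and this holds if and only if $\A$ satisfies $(wQ)$.
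\end{theorem}

The necessity of $(wQ)$ is \cite[Theorem 3.8]{ABB}; its sufficiency is the new part.

We turn to Hilbert spaces. If all steps are Hilbert spaces, then each $X_N$ is complete, regular and reflexive \cite{Kom}. In particular $X$ is complete, so it is bornological precisely when it is ultrabornological.

\begin{theorem}\label{t:hilbert}
For each of the following statements there is a reduced grid of separable Hilbert spaces for which it holds:
\begin{itemize}
\item[$(a)$] The limit is ultrabornological, but $\Proj^1\ne0$.
\item[$(b)$] The limit is barrelled, but not bornological.
\item[$(c)$] The grid satisfies $(P_2^*)$, but the limit is not barrelled.
\end{itemize}
\end{theorem}

For the last result we recall some terminology \cite{Kec}. The class $\Sig$ consists of the analytic subsets of Polish spaces. The class $\Pit$ consists of the sets $\{t\mid(t,z)\in A\text{ for all }z\in\{0,1\}^\N\}$ with $A$ analytic. A member of one of these classes is \emph{complete} if every subset of $\N^\N$ in that class is its preimage under a continuous map. A $\Sig$-complete set is not Borel, and a $\Pit$-complete set is neither analytic nor coanalytic.

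\begin{theorem}\label{t:complete}
There is a countable set $\Omega$ with the following properties.
\begin{itemize}
\item[$(a)$] There are a closed subspace $Z\subseteq\ell^2(\Omega)$, a compact metrizable space $\mathscr T$ and a continuous map $\mathscr T\to\mathscr W(\Omega)$, $S\mapsto\A_S$, such that all grids $\X(\A_S,Z)$ are reduced and satisfy $(P_2^*)$. The set of those $S$ for which the limit is ultrabornological coincides with the set of those $S$ for which it is barrelled, and this set is $\Pit$-complete.
\item[$(b)$] There are a closed subspace $Z_0\subseteq\ell^2(\Omega)$, a compact metrizable space $\mathscr T_0$ and a continuous map $\mathscr T_0\to\mathscr W(\Omega)$, $T\mapsto\A'_T$, such that all grids $\X(\A'_T,Z_0)$ are reduced and have ultrabornological limits. The set of those $T$ for which $\Proj^1\X(\A'_T,Z_0)=0$ is $\Sig$-complete.
\end{itemize}
\end{theorem}

\begin{remark}
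Let us spell out which criteria are excluded. The unit balls of the steps of $\X(\A,Z)$ are weakly compact subsets of the unit ball of $\ell^2(\Omega)$, and they depend upper semicontinuously on $\A$. An inclusion between sets formed from them by finitely many sums, intersections and scalar multiples is therefore a Borel condition on $\A$. So is any statement built from such inclusions, or from inequalities between the weights, with quantifiers over countable sets. By Theorem \ref{t:complete}, no such statement characterizes any of the first three properties in \eqref{chain}. For the second and the third property it does not help to allow, in front, a quantifier ``there is a sequence of indices'', as in the Palamodov-Retakh theorem, or ``for all sequences of indices''. The criterion $(B)$ escapes this obstruction because it quantifies over all bars.
\end{remark}

Theorem \ref{t:complete} leaves room for simple criteria in particular classes that are not lattices. We cannot decide the following case, for which partial results are given in \cite{Weg}.

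\begin{problem}
Does $(P_2^*)$ characterize the ultrabornological $(PLB)$-spaces of holomorphic functions on the unit disc that are defined by weighted sup-norms?
\end{problem}

\section{Grids indexed by interval partitions}\label{s:constr}

Let $\PP$ be the countable set of all partitions of $\N$ into finitely many intervals, at least three in number. We list the intervals of $\pi\in\PP$ from left to right as $I_0,\dots,I_k$, where $k\ge2$, and write $I_\pi=I_k$ for the infinite one. For each $N$, only finitely many $\pi$ have $\min I_\pi\le N$.

An interval $I$ is called \emph{$(N,n)$-active} if $\min I\le N$ and $\sup I\ge n$. If $n\ge N$, this means that $[N,n]\subseteq I$. In that case each partition has at most one $(N,n)$-active interval.

Throughout this section $H$ is a Hilbert space with norm $\|\cdot\|$. For each $\pi\in\PP$ we are given a Hilbert space $G_\pi\subseteq H$ with norm $\|\cdot\|_\pi\ge\|\cdot\|$, and we assume that
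\[
D=\bigcap_{\pi\in\PP}G_\pi\quad\text{is dense in }H.
\]
We set $\|h\|_\pi=\infty$ for $h\notin G_\pi$, and fix numbers $\varepsilon_\pi>0$ with $\sum_\pi\varepsilon_\pi^2\le1$.

Let $Z$ be the Hilbert space of all families $x=(g,(x_{\pi,I})_{\pi\in\PP,I\in\pi})$ of vectors in $H$ such that
\begin{equation}\label{e:Z}
\sum_{I\in\pi}x_{\pi,I}=\varepsilon_\pi g\quad(\pi\in\PP),\qquad
\|x\|_Z^2=\|g\|^2+\sum_{\pi\in\PP}\sum_{I\in\pi}\|x_{\pi,I}\|^2<\infty.
\end{equation}
We write $Qx=g$ and call $x_\pi=(x_{\pi,I})_{I\in\pi}$ the \emph{$\pi$-block} of $x$. The block with entry $h$ at $I$ and zeros elsewhere is denoted by $he_I$.

Define $\|x\|_{N,n}$ in the same way as $\|x\|_Z$, but with $\|x_{\pi,I}\|_\pi$ in place of $\|x_{\pi,I}\|$ whenever $I$ is $(N,n)$-active. The Hilbert spaces
\[
X_{N,n}=\{x\in Z\mid\|x\|_{N,n}<\infty\},\qquad Y_{N,n}=X_{N,n}\cap\ker Q
\]
form grids $\X$ and $\Y$, with limits $X$ and $Y$.

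Put $X^0=\bigcap_NX_{N,0}$, which is contained in every step. Let $Y^0\subseteq X^0$ consist of those $y\in\ker Q$ that have finitely many non-zero blocks and satisfy $y_{\pi,I}\in G_\pi$ for all $\pi$ and $I$. Given a choice $\mathbf J=(J_\pi)_{\pi\in\PP}$ of intervals $J_\pi\in\pi$, let $R_{\mathbf J}g\in Z$ be the element with $QR_{\mathbf J}g=g$ and blocks $\varepsilon_\pi g\,e_{J_\pi}$.

For a non-empty set $\Lambda\subseteq\N^2$, let $X_\Lambda$ and $Y_\Lambda$ be the Fréchet spaces obtained by intersecting the steps with index in $\Lambda$. An interval is \emph{$\Lambda$-active} if it is $(N,n)$-active for some $(N,n)\in\Lambda$.

\begin{lemma}\label{l:dense}\mbox{}
\begin{itemize}
\item[$(i)$] $Y^0$ is dense in $Y_\Lambda$.
\item[$(ii)$] Suppose that $\Lambda$ consists of one or two pairs $(N,n)$, each with $n\ge N$. Then $Q:X_\Lambda\to H$ has a continuous linear right inverse, and $X^0$ is dense in $X_\Lambda$.
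\end{itemize}
In particular, $\X$ and $\Y$ are reduced.
\end{lemma}
\begin{proof}
$(i)$ The elements with finitely many non-zero blocks are dense, so it suffices to approximate a single block. Its entries at $\Lambda$-active intervals lie in $G_\pi$, and we keep them. If there are other intervals, we approximate the entries at all but one of these in $H$ by elements of $G_\pi$, and determine the remaining entry by requiring the sum to be zero. The error is small in $H$ and vanishes at all $\Lambda$-active intervals.

$(ii)$ Each $\pi$ has at least three intervals, so it has an interval $J_\pi$ that is not $\Lambda$-active. The corresponding map $R_{\mathbf J}:H\to X_\Lambda$ is a continuous right inverse of $Q$. Let $R_\infty$ correspond to the choice $(I_\pi)_\pi$. For each $N$ only finitely many $I_\pi$ are $(N,0)$-active, so $R_\infty(D)\subseteq X^0$. By $(i)$, the closure of $X^0$ in $X_\Lambda$ contains $Y_\Lambda$. It therefore contains $R_{\mathbf J}g=R_\infty g+(R_{\mathbf J}g-R_\infty g)$ for $g\in D$, and by continuity for all $g\in H$.
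\end{proof}

\begin{proposition}\label{p:P2}
The grid $\X$ satisfies $(P_2^*)$.
\end{proposition}
\begin{proof}
It suffices to prove that, for $N\le K\le m$ and $y\in X'$,
\begin{equation}\label{e:P2}
\|y\|^*_{N,m}\le\sqrt2\big(\|y\|^*_{N,N}+\|y\|^*_{K,m}\big).
\end{equation}
Let $x\in X^0$. We define $u\in\ker Q$ block by block. Suppose that $\pi$ has a $(K,m)$-active interval $J$ and that $N\notin J$. Then we choose $J'\in\pi$ with $J'\ne J$ and $N\notin J'$, and put $u_\pi=x_{\pi,J}(e_J-e_{J'})$. In all other cases we put $u_\pi=0$.

The intervals $J$ are $(K,0)$-active, so $u\in X^0$. Neither $J$ nor $J'$ is $(N,N)$-active, so $\|u\|_{N,N}\le\sqrt2\|x\|_Z$. If $x-u$ has a non-zero entry at a $(K,m)$-active interval, then this interval contains $N$. It is thus $(N,m)$-active, and $u$ vanishes on the block in question. Hence $\|x-u\|_{K,m}\le\sqrt2\|x\|_{N,m}$. We may assume that the right-hand side $c$ of \eqref{e:P2} is finite, and we obtain $|y(x)|\le c\|x\|_{N,m}$ for $x\in X^0$.

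Now let $x\in B_{N,m}$. Choose $N'$ such that $y$ is continuous for the topology induced by $X_{N'}$, and $n'\ge N'$ such that $x\in X_{N',n'}$. Lemma \ref{l:dense}$(ii)$ with $\Lambda=\{(N,m),(N',n')\}$ shows that $|y(x)|\le c$.
\end{proof}

The next result is the heart of the construction.

\begin{proposition}\label{p:Y}
The space $Y$ is ultrabornological.
\end{proposition}
\begin{proof}
Let $q$ be an admissible seminorm on $Y$. For each $n$ it is continuous on the Fréchet space $\bigcap_KY_{K,n}$, which contains $Y^0$. So there are $K(n)\ge n$ and $c_n>0$ such that
\begin{equation}\label{e:qn}
q(y)\le c_n\|y\|_{K(n),n},\qquad y\in Y^0.
\end{equation}
Put $n_1=K(0)$ and $M=K(n_1)$. We claim that for every $m$ there is $C>0$ with
\begin{equation}\label{e:claim}
q(y)\le C\|y\|_{M,m},\qquad y\in Y^0.
\end{equation}
Fix $m$ and let $K=\max\{M,K(m)\}$. Only finitely many $\pi$ have $\min I_\pi\le K$, so it suffices to consider the following two cases.

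\emph{Case 1: all non-zero blocks of $y$ have $\min I_\pi>K$.} Define $y'\in Y^0$ by
\[
y'_\pi=\sum_{I\in\pi,\ \min I\le M}y_{\pi,I}\,(e_I-e_{I_\pi}).
\]
This sum has at most $M+1$ terms. The interval $I_\pi$ is not $(K,m)$-active, and an interval with $\min I\le M$ is $(K,m)$-active only if it is $(M,m)$-active. Therefore
\[
\|y'\|_{K,m}\le\sqrt{M+2}\,\|y\|_{M,m}.
\]
The entries of $y-y'$ vanish at all intervals with $\min I\le M$. Hence
\[
\|y-y'\|_{M,n_1}=\|y-y'\|_Z\le(1+\sqrt{M+2})\|y\|_{M,m}.
\]
We get \eqref{e:claim} by applying \eqref{e:qn} to $y'$ with $n=m$ and to $y-y'$ with $n=n_1$.

\emph{Case 2: $y$ has a single non-zero block, belonging to a fixed $\pi$.} If $\min I_1>n_1$, put $J=I_1$ and $n=0$. Otherwise $\max I_0<n_1$, and we put $J=I_0$ and $n=n_1$. In both cases $J$ is not $(K(n),n)$-active and $K(n)\le M$. Also $J\ne I_\pi$, because $\pi$ has at least three intervals.

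Let $y'\in Y^0$ have the single block $y_{\pi,I_\pi}(e_{I_\pi}-e_J)$. If $I_\pi$ is $(K(n),n)$-active, then it is $(M,m)$-active. Hence $\|y'\|_{K(n),n}\le\sqrt2\|y\|_{M,m}$. Next, let $p=\min I_\pi$. The only $(K(p),p)$-active interval of $\pi$ is $I_\pi$, and $y-y'$ vanishes there. So
\[
\|y-y'\|_{K(p),p}=\|y-y'\|_Z\le(1+\sqrt2)\|y\|_{M,m}.
\]
Again \eqref{e:qn} gives \eqref{e:claim}.

Finally, let $y\in Y\cap Y_{M,m}$, say $y\in Y_\beta$. Let $\Lambda$ consist of $(M,m)$ and the pairs $(N,\beta(N))$. Both sides of \eqref{e:claim} are continuous on $Y_\Lambda$, so the inequality holds for $y$ by Lemma \ref{l:dense}$(i)$. The result follows from Lemma \ref{l:adm}$(iii)$ and $(i)$.
\end{proof}

We now identify the quotient $X/Y$. From here on, $\beta$ denotes a non-decreasing element of $\N^\N$. An interval $I$ is \emph{$\beta$-long} if $\sup I\ge\beta(\min I)$. Equivalently, $I$ is $(N,\beta(N))$-active for some $N$. A partition is \emph{$\beta$-coarse} if all its intervals are $\beta$-long. We put
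\[
L_\beta=\bigcap_{\pi\in\PP\ \beta\text{-coarse}}G_\pi,\qquad L=\bigcup_\beta L_\beta.
\]
Each $L_\beta$ is a Fréchet space with the norms $\|\cdot\|_\pi$, and $L_\beta$ increases with $\beta$. We endow the vector space $L$ with the norm of $H$.

\begin{proposition}\label{p:transfer}
The map $Q:X\to L$ is a continuous open surjection, and its kernel is $Y$ as a locally convex space. Moreover:
\begin{itemize}
\item[$(i)$] $X$ is barrelled if and only if $L$ is barrelled.
\item[$(ii)$] $X$ is ultrabornological if and only if every seminorm on $L$ that is continuous on each $L_\beta$ is continuous on $L$.
\item[$(iii)$] If $\Proj^1\Y=0$, then $L=H$.
\item[$(iv)$] If there is $\beta$ such that $G_\pi=H$, with equal norms, for all $\beta$-coarse $\pi$, then $\Proj^1\Y=0$.
\end{itemize}
\end{proposition}
\begin{proof}
If $x\in X_\beta$ and $\pi$ is $\beta$-coarse, then \eqref{e:Z} gives
\[
\varepsilon_\pi\|Qx\|_\pi\le\sum_{I\in\pi}\|x\|_{\min I,\beta(\min I)}.
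\]
So $Q:X_\beta\to L_\beta$ is continuous. Conversely, let $J_\pi=I_\pi$ if $\pi$ is $\beta$-coarse, and otherwise let $J_\pi\in\pi$ be an interval that is not $\beta$-long. For each $N$, the interval $J_\pi$ is $(N,\beta(N))$-active for only finitely many $\pi$, all of them $\beta$-coarse. Hence $R_\beta:=R_{\mathbf J}$ maps $L_\beta$ continuously into $X_\beta$. In particular, $Q(X)=L$.

Let $R_N:H\to X_{N,N}$ be a right inverse as in Lemma \ref{l:dense}$(ii)$. Then $\operatorname{id}-R_NQ$ is a continuous projection of $X_N$ onto $Y_N$. It follows that $Y$ is a topological subspace of $X$.

To see that $Q$ is open, let $U$ be an absolutely convex neighbourhood of zero in $X_N$. Choose $\delta>0$ such that $R_Ng\in\frac12U$ for $\|g\|\le\delta$. Given $g\in L$ with $\|g\|\le\delta$, take $x\in X$ with $Qx=g$. Then $x-R_Ng\in Y_N$, so there is $y\in Y^0$ with $x-R_Ng-y\in\frac12U$. Thus $x-y\in X\cap U$ and $Q(x-y)=g$.

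$(i)$ Quotients of barrelled spaces are barrelled. The converse is the three-space property of barrelledness \cite{RD}, and we recall the argument. Let $A\subseteq X'$ be pointwise bounded. By Proposition \ref{p:Y} its restriction to $Y$ is equicontinuous. The Hahn-Banach theorem gives an equicontinuous family $(\tilde a)_{a\in A}$ in $X'$ with $\tilde a=a$ on $Y$. The functionals $a-\tilde a$ induce a pointwise bounded subset of $L'$, which is equicontinuous if $L$ is barrelled. Then $A$ is equicontinuous too.

$(ii)$ Let $X$ be ultrabornological and let $r$ be a seminorm on $L$ that is continuous on each $L_\beta$. Then $r\circ Q$ is admissible, hence continuous. As $Q$ is open, $r$ is continuous. Conversely, assume the condition on $L$ and let $q$ be admissible on $X$. By Proposition \ref{p:Y} there is a continuous seminorm $p$ on $X$ with $q\le p$ on $Y$. Put
\[
r(g)=\inf\{q(x')+p(x')\mid x'\in X,\ Qx'=g\},\qquad g\in L.
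\]
On $L_\beta$ we have $r\le(q+p)\circ R_\beta$, so $r$ is continuous on $L$ by assumption. If $Qx=Qx'$, then $q(x)\le q(x')+p(x-x')$. Hence $q\le p+r\circ Q$, and $q$ is continuous.

$(iii)$ Let $g\in H$. Since $R_Ng-R_{N+1}g\in Y_N$, there are $y_N\in Y_N$ with $R_Ng-R_{N+1}g=y_N-y_{N+1}$. Then $x=R_Ng-y_N$ does not depend on $N$. So $x\in X$ and $g=Qx\in L$.

$(iv)$ For $\pi$ not $\beta$-coarse, let $J_\pi$ be as in the definition of $R_\beta$. Given $y\in Y_{N,m}$, put $y'_\pi=y_\pi$ if $\pi$ is $\beta$-coarse, and otherwise
\[
y'_\pi=\sum_{I\in\pi,\ \min I\le N}y_{\pi,I}\,(e_I-e_{J_\pi}).
\]
Let $K\ge N$ and $k=\max\{m,\beta(K)\}$. These $J_\pi$ are not $(K,k)$-active, and a $(K,k)$-active interval with $\min I\le N$ is $(N,m)$-active. Hence $\|y'\|_{K,k}\le\sqrt{N+2}\,\|y\|_{N,m}$, and in particular $y'\in Y$. For $i\le N$, the entries of $y-y'$ vanish at all $(i,\beta(i))$-active intervals, so
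\[
\|y-y'\|_{i,\beta(i)}=\|y-y'\|_Z\le(1+\sqrt{N+2})\|y\|_{N,m}.
\]
By first subtracting an element of $Y^0$ from $y$, we can make the right-hand side arbitrarily small. Now apply Lemma \ref{l:PR} with $\alpha=\beta$ and $M=N$.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:lattice}]
The implication $(i)\Rightarrow(ii)$ follows from Theorem \ref{t:vogt} and Lemma \ref{l:red}. The implication $(ii)\Rightarrow(iii)$ is clear, and $(iii)\Rightarrow(iv)$ is contained in Proposition \ref{p:bar}.

Assume $(iv)$. Since $\X$ has closed sums, the bipolar theorem shows that the inequality in $(P_2^*)$ is equivalent to
\begin{equation}\label{e:incl}
B_{M,m}\subseteq C(B_{N,n}+B_{K,k}).
\end{equation}
Let $M(N)$ and $\alpha(N)$ be the numbers $M$ and $n$ that $(P_2^*)$ associates with $N$. Fix $N$, put $M=\max_{i\le N}M(i)$, and fix $m$. Then there are $\gamma\in\N^\N$ and an increasing sequence of constants $C_j\ge1$ such that
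\[
B_{M,m}\subseteq C_j(B_{i,\alpha(i)}+B_{j,\gamma(j)}),\qquad i\le N,\ j\in\N.
\]
Let $x\in B_{M,m}$ and $K\in\N$. For $i\le N$ and $j\le K$ we have $|x|\le u_{ij}+v_{ij}$ with positive elements $u_{ij}\in C_KB_{i,\alpha(i)}$ and $v_{ij}\in C_KB_{j,\gamma(j)}$. Consequently,
\[
|x|\le\bigwedge_{i\le N}\sum_{j\le K}u_{ij}+\bigwedge_{j\le K}\sum_{i\le N}v_{ij}.
\]
With $C'_K=(N+K+1)C_K$, Riesz decomposition yields
\begin{equation}\label{e:multi}
B_{M,m}\subseteq C'_K\Big(\bigcap_{i\le N}B_{i,\alpha(i)}+\bigcap_{j\le K}B_{j,\gamma(j)}\Big),\qquad K\in\N.
\end{equation}

Now let $x\in X^{\red}_{M,m}$ and $\varepsilon>0$. By density we can write $x=w+\sum_Kx_K$ with $w\in X$ and $x_K\in\varepsilon2^{-K-1}(C'_K)^{-1}B_{M,m}$. Decompose $x_K=u_K+v_K$ according to \eqref{e:multi}. For every $j$, the series $\sum_{K\ge j}v_K$ converges absolutely in $X_{j,\gamma(j)}$, so $v=\sum_Kv_K$ belongs to $X$. For $i\le N$, the element $x-(w+v)=\sum_Ku_K$ lies in $X^{\red}_{i,\alpha(i)}$ and has norm at most $\varepsilon$ there. Since $m$ was arbitrary, Lemma \ref{l:PR} applies to $\X^{\red}$ and gives $(i)$.
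\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ABB}]
By Lemma \ref{l:closed}$(ii)$, Theorem \ref{t:lattice} applies. Moreover,
\[
B_{N,n}+B_{K,k}=\{f\in\A C(\Omega)\mid|f|\le1/a_{N,n}+1/a_{K,k}\}.
\]
Hence the inequality in $(wQ)$ implies \eqref{e:incl}. The converse follows by testing \eqref{e:incl} on the functions $\chi/a_{M,m}$, where $\chi:\Omega\to[0,1]$ is continuous with compact support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hilbert}]
We use the grids of Section \ref{s:constr}, which are reduced by Lemma \ref{l:dense}. Let $G$ be the Hilbert space of all $h\in\ell^2$ with $\|h\|_G^2=\sum_j4^jh_j^2<\infty$.

$(a)$ and $(c)$. Take $H=\ell^2$ and $G_\pi=G$ for all $\pi$. Then $L=G\ne H$, so $\Y$ satisfies $(a)$ by Propositions \ref{p:Y} and \ref{p:transfer}$(iii)$. The functionals $h\mapsto2^jh_j$ are pointwise bounded on $L$ but not equicontinuous. So $\X$ satisfies $(c)$ by Propositions \ref{p:P2} and \ref{p:transfer}$(i)$.

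$(b)$ We enlarge a normed $(LF)$-space of a familiar kind (cf.\ \cite[Section 8.7]{PCB}) by one dimension. Let $H=\ell^2(\N;\ell^2)$, and fix a unit vector $f=(f_k)\in H$ with $f_k\notin G$ for all $k$. Let $F_k$ be the space of all vectors $g+cf$, where $c\in\R$ and $g\in H$ satisfies $g_k,g_{k+1}\in G$. This representation is unique, and $F_k$ is a Hilbert space with
\[
\|g+cf\|_{F_k}^2=2\big(\|g\|^2+\|g_k\|_G^2+\|g_{k+1}\|_G^2+c^2\big)\ge\|g+cf\|^2.
\]
The functional $\phi_k(g+cf)=c$ is continuous on $F_k$. Looking at the coordinate $k+1$, we see that $\phi_k=\phi_{k+1}$ on $F_k\cap F_{k+1}$.

For $\pi=\{I_0,I_1,\dots\}$ put $G_\pi=F_{\max I_0}$. Then $D$ contains the dense subspace $F=\{g\in H\mid g_k\in G\text{ for all }k\}$, and
\[
L_\beta=\bigcap_{k\ge\beta(0)}F_k.
\]
For $g\in L$ the sequence $\phi_k(g)$ is eventually defined and constant; call its final value $\phi(g)$. The functional $\phi$ is continuous on each $L_\beta$. It vanishes on $F$ while $\phi(f)=1$, so it is not continuous on $L$. By Proposition \ref{p:transfer}$(ii)$, $X$ is not ultrabornological. Being complete, it is not bornological.

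It remains to show that $L$ is barrelled. Let $A\subseteq H=L'$ be pointwise bounded on $L$. The space $F$ is a Fréchet space with the seminorms $\|g\|$ and $\|g_k\|_G$, $k\in\N$. So there are $p\in\N$ and $C>0$ such that
\[
|\langle a,g\rangle|\le C\Big(\|g\|+\sum_{k\le p}\|g_k\|_G\Big),\qquad a\in A,\ g\in F.
\]
Taking $g_0=\dots=g_p=0$, we find by density that $\sum_{k>p}\|a_k\|^2\le C^2$ for $a\in A$. Since $L$ contains every $g\in H$ with $g_k=0$ for $k>p$, the vectors $(a_0,\dots,a_p)$, $a\in A$, are bounded as well. Hence $A$ is bounded in $H$, and $X$ is barrelled by Proposition \ref{p:transfer}$(i)$.
\end{proof}

\begin{remark}
Wengenroth \cite{Wen96} proved that regular $(LF)$-spaces with Montel steps are complete; see \cite{Weg25} for the background. Part $(b)$ shows that this does not extend to reflexive steps. Indeed, let $E=\varinjlim_N(X_N)'_b$. Its steps are Fréchet spaces with Hilbertian seminorms, $E=X'$ as a set, and $E'=X$. As $X$ is barrelled, every bounded subset of $E$ is equicontinuous, and thus bounded in a step. Every equicontinuous subset of $E'$ is bounded in some reflexive Fréchet space $X_\beta$, hence relatively weakly compact there. So $\phi\circ Q$ is $\sigma(E',E)$-continuous on it. Since $\phi\circ Q\notin E$, Grothendieck's completeness theorem shows that $E$ is not complete.
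\end{remark}

The last proof encodes trees into the spaces $G_\pi$. The way in which the class $\Pit$ arises is similar to that in the work of Becker on pointwise convergent subsequences \cite{Bec} and of Grebík and Hrušák on tall ideals \cite{GH}.

\begin{proof}[Proof of Theorem \ref{t:complete}]
Let $\Gamma$ be the set of finite sequences in $\{0,1\}$. Let $\mathscr T$ be the compact metrizable space of all trees on $\{0,1\}\times\N$. Its elements are the sets $S$ of pairs $(\sigma,s)$, with $\sigma\in\Gamma$ and $s\in\N^{|\sigma|}$, that are closed under taking initial segments. Put
\[
\mathscr U=\{S\in\mathscr T\mid\forall z\in\{0,1\}^\N~\exists\gamma\in\N^\N~\forall k~:~(z|k,\gamma|k)\in S\}.
\]
This set belongs to $\Pit$, and it is complete. Indeed, an analytic set $A\subseteq\N^\N\times\{0,1\}^\N$ is the projection of the set of branches of a tree on $\N\times\{0,1\}\times\N$ \cite[Section 25]{Kec}. The section $S_t\in\mathscr T$ of this tree depends continuously on $t\in\N^\N$, and $S_t\in\mathscr U$ if and only if $(t,z)\in A$ for all $z$.

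Let $S\in\mathscr T$ and $\pi=\{I_0,\dots,I_k\}\in\PP$. We say that $\pi$ \emph{rejects} $\sigma\in\Gamma$ if $|\sigma|\ge k$ and there is no $s\in\N^k$ with
\[
(\sigma|k,s)\in S\quad\text{and}\quad s_l\le\max I_l\ \text{ for all }l<k.
\]
Put $w_\pi(\sigma)=2^{|\sigma|}$ if $\pi$ rejects $\sigma$, and $w_\pi(\sigma)=1$ otherwise. We apply Section \ref{s:constr} with $H=\ell^2(\Gamma)$ and $\|g\|_\pi=\|w_\pi g\|$. The finitely supported vectors lie in $D$ and are dense in $H$ and in each $L_\beta$.

Let $\Omega$ be the disjoint union of $\Gamma$ and the set of triples $(\pi,I,\sigma)$ with $I\in\pi\in\PP$ and $\sigma\in\Gamma$. Then \eqref{e:Z} defines a closed subspace $Z$ of $\ell^2(\Omega)$ that does not depend on $S$. We have $\X=\X(\A_S,Z)$, where $a_{N,n}(\pi,I,\sigma)=w_\pi(\sigma)$ if $I$ is $(N,n)$-active, and all other values of $a_{N,n}$ are $1$. Each value depends only on whether finitely many given pairs belong to $S$. So $S\mapsto\A_S$ is continuous.

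$(a)$ In view of Lemma \ref{l:dense} and Proposition \ref{p:P2}, it suffices to show that $X$ is not barrelled for $S\notin\mathscr U$ and is ultrabornological for $S\in\mathscr U$.

Let $S\notin\mathscr U$, and choose $z$ for which no $\gamma$ exists. Given $\beta$, partition $\N$ into finite $\beta$-long intervals $I_0,I_1,\dots$, listed from left to right. The sequences $s$ with $(z|k,s)\in S$, where $k=|s|$, and $s_l\le\max I_l$ for $l<k$ form a finitely branching tree without infinite branch. By König's lemma it has no element of length $k$ for some $k\ge2$. The partition $\pi$ consisting of $I_0,\dots,I_{k-1}$ and the rest of $\N$ is $\beta$-coarse and rejects $z|j$ for all $j\ge k$. Hence $\sup_j2^j|g(z|j)|<\infty$ for all $g\in L_\beta$. As $\beta$ was arbitrary, the functionals $g\mapsto2^jg(z|j)$ are pointwise bounded on $L$. They are not equicontinuous. So $L$ is not barrelled, and neither is $X$.

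Let $S\in\mathscr U$, and let $r$ be a seminorm on $L$ that is continuous on each $L_\beta$. By Proposition \ref{p:transfer}$(ii)$ and density, it suffices to show that $r$ is bounded on the finitely supported unit vectors. Suppose that it is not. Write $\Gamma_\sigma$ for the set of extensions of $\sigma$, so that $\Gamma_\sigma=\{\sigma\}\cup\Gamma_{\sigma0}\cup\Gamma_{\sigma1}$. If $r$ is unbounded on the finitely supported unit vectors with support in $\Gamma_\sigma$, then the same is true for $\Gamma_{\sigma0}$ or for $\Gamma_{\sigma1}$. We thus obtain $z\in\{0,1\}^\N$ and finitely supported unit vectors $g_j$, with support in $\Gamma_{z|j}$, such that $r(g_j)\ge j$.

Choose $\gamma$ with $(z|k,\gamma|k)\in S$ for all $k$, and a non-decreasing $\beta\ge\gamma$. If $\pi=\{I_0,\dots,I_k\}$ is $\beta$-coarse, then
\begin{equation}\label{e:dom}
\max I_l\ge\beta(\min I_l)\ge\beta(l)\ge\gamma(l),\qquad l<k.
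\end{equation}
So $\pi$ rejects no element of $\Gamma_{z|k}$, and $\|g_j\|_\pi=1$ for $j\ge k$. This shows that $(g_j)$ is bounded in $L_\beta$, which contradicts $r(g_j)\to\infty$.

$(b)$ Let $\mathscr T_0$ be the compact metrizable space of trees on $\N$. The trees with an infinite branch form a $\Sig$-complete subset \cite[Theorem 27.1]{Kec}. For $T\in\mathscr T_0$ put
\[
S(T)=\{(\sigma,s)\mid s\in T,\ \sigma\in\Gamma,\ |\sigma|=|s|\},\qquad\A'_T=\A_{S(T)},
\]
and let $Z_0=\ker Q\subseteq Z$. Then $\X(\A'_T,Z_0)$ is the grid $\Y$ associated with $S(T)$. It is reduced, and its limit is ultrabornological by Proposition \ref{p:Y}.

If $T$ has no infinite branch, then $S(T)\notin\mathscr U$. As shown above, $L$ is not barrelled, so $L\ne H$ and $\Proj^1\Y\ne0$ by Proposition \ref{p:transfer}$(iii)$. If $T$ has an infinite branch $\gamma$, choose a non-decreasing $\beta\ge\gamma$. By \eqref{e:dom}, a $\beta$-coarse partition rejects no element of $\Gamma$. Hence $\Proj^1\Y=0$ by Proposition \ref{p:transfer}$(iv)$.
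\end{proof}

\end{document}
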